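\documentclass{amsart}

\title[A short construction of non-simply connected basins]{A Short Construction of Non-Simply Connected Basins of Attraction in $\CC^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amscd}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\def\Id{{\mathrm{Id}}}

\begin{document}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Vivas and Stens{\o}nes that an automorphism of $\CC^k$, $k\geq 3$, tangent to the identity can have a basin biholomorphic to $(\CC^*)^{k-2}\times\CC^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\CC^k$ that fixes the origin $O$. By its \textit{basin} we mean the set
$$
\Omega=\{p\in\CC^k\setminus\{O\} : F^n(p)\to O \textrm{ as } n\to\infty\}.
$$

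When $O$ is an attracting fixed point, $\Omega\cup\{O\}$ is biholomorphic to $\CC^k$ \cite{RR}. Vivas and Stens{\o}nes \cite{VS} found that the basin can have more topology when $F$ is \textit{tangent to the identity}, that is, when $DF(O)=\Id$. Attracting domains biholomorphic to $\CC\times(\CC^*)^{k-1}$ were obtained later in \cite{BRS} and \cite{Re}, for maps that are not tangent to the identity.

The argument in \cite{VS} reduces the problem to $\CC^2$ and then appeals to a theorem of Hakim (see \cite{Hak}, \cite{We}, and \cite[Theorem 10.2]{AR} for a full proof). That theorem carries all of the analysis. Its proof goes through a blow-up, normal forms, invariant petals and Fatou coordinates, and it describes only the orbits tangent to a given direction.

We keep the reduction, but choose the map of $\CC^2$ so that none of these tools is needed. Its whole basin is mapped onto $\CC^2$ by a limit of affinely rescaled iterates. Using only Taylor's formula, the contraction principle and basic facts on holomorphic maps, we prove the result of \cite{VS}:

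\begin{theorem}
Let $k\geq 3$. There is an automorphism $F$ of $\CC^k$, tangent to the identity at $O$, whose basin $\Omega$ is open and biholomorphic to $(\CC^*)^{k-2}\times\CC^2$.
\end{theorem}

\section{Motivation and definitions}

Our model is the rational map
$$
T(x,y)=\left(\frac{x}{1+x},\frac{y}{(1+x)^2}\right).
$$
The points $a_n=(1/n,0)$, $n\geq1$, form an orbit of $T$, and along this orbit the derivative is a \textit{scalar}: $DT(a_n)=\frac{n^2}{(n+1)^2}\Id$. For an automorphism $G$ close to $T$, this suggests imitating the Koenigs limit at an attracting fixed point \cite{Mi}, and looking at $\lim n^2(G^n-a_n)$.

We build $G$ from a commutator of shears and overshears, as in \cite{VS}, with different coefficients. We write $O(x^4,x^2y,xy^2)$ for a holomorphic function in the ideal generated by these monomials, and similarly for other monomials.

\begin{lemma}\label{map}
There is an automorphism $G(x,y)=(xe^{h(x,y)},g(x,y))$ of $\CC^2$, with $h,g$ entire, $h(0,y)=0$ and $g(0,y)=y$, such that
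\begin{equation}\label{formG}
G(x,y)=\big(x-x^2+x^3+O(x^4,x^2y),\; y-2xy+O(x^4,x^2y,xy^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\gamma\circ\alpha^{-1}\circ\beta\circ\alpha$, where
\begin{align*}
\alpha(x,y)&=(xe^y,\,y),\\
\beta(x,y)&=(x,\,y+x-\tfrac12x^2),\\
\gamma(x,y)&=(x,\,e^{-3x}(y-x-\tfrac12x^2)).
\end{align*}
These three maps are automorphisms. With $t=xe^y-\frac12x^2e^{2y}$, the components of $G$ are
$$
X=xe^{-t},\qquad Y=e^{-3X}\big(y+t-X-\tfrac12X^2\big).
$$
Take $h=-t$ and $g=Y$. For $x=0$ we get $h=0$ and $g=y$. Since $t=x-\frac12x^2+O(xy)$, we have $X=x-x^2+x^3+O(x^4,x^2y)$. Modulo $(x^4,x^2y,xy^2)$,
$$
t\equiv x-\tfrac12x^2+xy,\qquad X+\tfrac12X^2\equiv x-\tfrac12x^2,
$$
and hence $Y\equiv(1-3x+O(x^2))(y+xy)\equiv y-2xy$.
\end{proof}

Denote the basin of $G$ by $\tilde\Omega$. Every point of the line $\{x=0\}$ is fixed, so $\tilde\Omega\subset\CC^*\times\CC$.

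Following \cite{VS}, we lift $G$ to $\CC^k$. For $(z,w)\in\CC^{k-1}\times\CC$ put $\zeta=z_1\cdots z_{k-1}$, $\pi(z,w)=(\zeta,w)$ and
$$
F(z,w)=\big(e^{h(\zeta,w)/(k-1)}z,\;g(\zeta,w)\big).
$$
This gives a commutative square
\[
\begin{CD}
\CC^k @>F>> \CC^k\\
@V\pi VV @VV\pi V\\
\CC^2 @>G>> \CC^2.
\end{CD}
\]
The map $F$ is an automorphism: its inverse sends $(z',w')$ to $(e^{-h(\zeta,w)/(k-1)}z',w)$, where $(\zeta,w)=G^{-1}(\pi(z',w'))$. Moreover $F-\Id$ is divisible by $\zeta$, which has degree $k-1\geq2$. So $F$ fixes $\{\zeta=0\}$ pointwise and is tangent to the identity at $O$.

\section{Proof of the theorem}

The first lemma of this section shows that every orbit in $\tilde\Omega$ comes within $o(1/n)$ of $a_n$ along a subsequence. The estimate of its first coordinate is the classical one for a parabolic point \cite{Mi}.

\begin{lemma}\label{orbits}
If $p\in\tilde\Omega$, then $\liminf_{n\to\infty} n|G^n(p)-a_n|=0$.
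\end{lemma}

\begin{proof}
Write $G^n(p)=(x_n,y_n)$. Then $x_n\neq0$ and $(x_n,y_n)\to O$. By \eqref{formG} we have $1/x_{n+1}-1/x_n\to1$, so $nx_n\to1$. The second component of \eqref{formG} now reads
$$
y_{n+1}=\Big(1-\frac{2+o(1)}{n}\Big)y_n+O(n^{-4}).
$$
Thus, for large $n$,
$$
(n+1)|y_{n+1}|\leq n|y_n|-\tfrac12|y_n|+O(n^{-3}).
$$
Summing over $n$ gives $\sum|y_n|<\infty$. As $\sum1/n$ diverges, $\liminf n|y_n|=0$.
\end{proof}

Next we rescale around $a_n$. For $n\geq1$ define automorphisms of $\CC^2$ by
$$
\Phi_n(p)=n^2\big(G^n(p)-a_n\big),\qquad f_n(q)=(n+1)^2\big(G(a_n+q/n^2)-a_{n+1}\big),
$$
so that $\Phi_{n+1}=f_n\circ\Phi_n$. From \eqref{formG},
$$
G(a_n)=a_{n+1}+O(n^{-4}),\qquad DG(a_n)=(1-2/n)\,\Id+O(n^{-2}).
$$
The second derivatives of $G$ are bounded on the ball of radius $2$. So for $|q|\leq n$, Taylor's formula at $a_n$ gives
$$
f_n(q)=(1+1/n)^2(1-2/n)\,q+O\big((1+|q|)^2/n^2\big).
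$$
Since $(1+1/n)^2(1-2/n)=1+O(n^{-2})$, there is a constant $C\geq1$ such that
\begin{equation}\label{key}
|f_n(q)-q|\leq\frac{C(1+|q|)^2}{n(n+1)}\qquad\textrm{for all } n\geq1 \textrm{ and } |q|\leq n.
\end{equation}

Composing automorphisms that are close to the identity on larger and larger balls is the idea of the push-out method \cite{DE}, \cite{Fo}. We give a direct argument for our case.

\begin{lemma}\label{basin}
The set $\tilde\Omega$ is open, and on it the maps $\Phi_n$ converge locally uniformly to a biholomorphism $\Phi:\tilde\Omega\to\CC^2$.
\end{lemma}

\begin{proof}
\textit{Convergence.} The open balls $B_n=\{q:1+|q|<n/(4C)\}$, empty for small $n$, increase to $\CC^2$. Given $q\in B_n$, put $r=1+|q|$, $q_n=q$ and $q_{j+1}=f_j(q_j)$ for $j\geq n$. We claim that
$$
|q_j-q|\leq 4Cr^2/n<r\qquad\textrm{for all } j\geq n.
$$
Suppose this holds for the indices $n\leq i<j$. For those indices $1+|q_i|\leq2r<n$, so \eqref{key} gives
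$$
|q_{i+1}-q_i|\leq 4Cr^2\Big(\frac1i-\frac1{i+1}\Big).
$$
Summing proves the claim for $j$. These bounds also show that $q_j$ converges, uniformly in $q\in B_n$, to a holomorphic map $\psi_n(q)$ with
\begin{equation}\label{tail}
|\psi_n(q)-q|\leq 4C(1+|q|)^2/n .
\end{equation}
Consequently $\Phi_j\to\psi_n\circ\Phi_n$ uniformly on the open set $U_n=\Phi_n^{-1}(B_n)$.

\textit{The domain.} If $p\in U_n$, then $\Phi_j(p)$ is bounded, so $G^j(p)=a_j+O(j^{-2})$. Hence $p\neq O$ and $G^j(p)\to O$, that is, $p\in\tilde\Omega$. Conversely, if $p\in\tilde\Omega$, then $\liminf|\Phi_n(p)|/n=0$ by Lemma \ref{orbits}, so $p\in U_n$ for some $n$. Therefore $\tilde\Omega=\bigcup U_n$ is open, and $\Phi=\lim\Phi_j$ is holomorphic on it, with $\Phi=\psi_n\circ\Phi_n$ on $U_n$.

\textit{Bijectivity.} Fix $c\in\CC^2$, and let $K$ be the closed unit ball centered at $c$. By \eqref{tail} and the Cauchy estimates, for all large $n$ we have $K\subset B_n$ and
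$$
|\psi_n-\Id|\leq1,\qquad\|D\psi_n-\Id\|\leq\tfrac12\qquad\textrm{on } K.
$$
Then $q\mapsto c+q-\psi_n(q)$ is a contraction of $K$ into itself, so $\psi_n(q)=c$ has exactly one solution in $K$. Equivalently, $\Phi(p)=c$ has exactly one solution in $\Phi_n^{-1}(K)$. Any solution $p\in\tilde\Omega$ lies in $\Phi_n^{-1}(K)$ for all large $n$, because $\Phi_n(p)\to c$. So there is exactly one solution in $\tilde\Omega$. Thus $\Phi$ is a holomorphic bijection onto $\CC^2$, and hence a biholomorphism.
\end{proof}

We now pass from $G$ back to $F$, in the same way as \cite{VS}.

\begin{proof}[Proof of Theorem]
A point with $\zeta=0$ is fixed by $F$, so it lies in neither $\Omega$ nor $\pi^{-1}(\tilde\Omega)$. If $\zeta\neq0$, there are scalars $\lambda_n$ and $w_n$ with
$$
F^n(z,w)=(\lambda_nz,w_n),\qquad G^n(\zeta,w)=(\lambda_n^{k-1}\zeta,w_n).
$$
Each of these sequences tends to the origin exactly when $\lambda_n\to0$ and $w_n\to0$. Hence $\Omega=\pi^{-1}(\tilde\Omega)$, which is open. The holomorphic map
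\begin{align*}
\Psi&:\Omega\to(\CC^*)^{k-2}\times\CC^2,\\
\Psi(z,w)&=(z_1,\ldots,z_{k-2},\Phi(\zeta,w))
\end{align*}
has a holomorphic inverse: given $(z_1,\ldots,z_{k-2},c)$, take $(\zeta,w)=\Phi^{-1}(c)$ and $z_{k-1}=\zeta/(z_1\cdots z_{k-2})$.
\end{proof}

\begin{remark}
The convergence $F^n\to O$ is locally uniform on $\Omega$. Indeed, $G^n=a_n+\Phi_n/n^2$ tends to $O$ locally uniformly on $\tilde\Omega$, and $\lambda_n^{k-1}$ is the first component of $G^n(\zeta,w)$ divided by $\zeta$.
\end{remark}

\begin{remark}
Letting $n\to\infty$ in the identity $\Phi_n\circ G=\frac{n^2}{(n+1)^2}\Phi_{n+1}-\big(\frac{n}{n+1},0\big)$ gives $\Phi\circ G=\Phi-(1,0)$. So $\Phi$ also conjugates $G$ on its basin to a translation.
\end{remark}

\end{document}
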